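\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tb}{\mathbf{t}}
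\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Two--term Weyl asymptotics for almost every elliptic operator on the noncommutative torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the eigenvalue counting function of almost every positive elliptic pseudodifferential operator on a noncommutative torus has two--term asymptotics, whose coefficients are noncommutative residues. ``Almost every'' refers to a Gaussian measure on principal symbols, centred at an arbitrary operator. For symbols with a large finite number of derivatives the remainder is $O(\la^{n-1-\delta})$. For smooth symbols it is smaller than $\la^{n-1}$ by more than any power of $\log\la$. The result holds in every dimension $n\geq2$, for every deformation matrix, and for systems. In dimension $n\geq 3$ a random term of lower order already gives such a remainder, so the principal symbol can be that of any curved Laplacian. There is no Hamiltonian flow in this setting, and the proof rests instead on a locality estimate and a concentration inequality. As an application, we express the canonical trace of complex powers as a cut--off sum over the spectrum, up to and including the critical line.
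\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ be a positive elliptic operator of order $m$ on a closed manifold of dimension $n$, and let $N_P(\la)$ count its eigenvalues below $\la^m$. The poles of the $\zeta$--function of $P$ are governed by the noncommutative residue, and they suggest that
\begin{equation}\label{eq:intro}
 N_P(\la)=\tfrac1n\Res\big(P^{-n/m}\big)\,\la^n+\tfrac1{n-1}\Res\big(P^{-(n-1)/m}\big)\,\la^{n-1}+o(\la^{n-1}).
\end{equation}
Whether the spectrum really sees the second residue is a global question. H\"ormander \cite{H} proved that the error after the first term is $O(\la^{n-1})$, and the round sphere shows that (\ref{eq:intro}) can fail. Duistermaat and Guillemin \cite{DG} proved (\ref{eq:intro}) when the periodic bicharacteristics have measure zero. The remainder gains a logarithm in negative curvature \cite{B}, and a power of a logarithm for a predominant set of metrics \cite{CG}. For systems one needs in addition some control of the crossings between eigenvalues of the principal symbol \cite{I,KR,CDV}.

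On the noncommutative torus, Connes' calculus \cite{C} has led to a detailed local theory, which includes the Gauss--Bonnet theorem \cite{CT} and the modular curvature \cite{CM}. L\'evy, Neira Jim\'enez and Paycha \cite{LNP} built the canonical trace as a discrete sum over the dual lattice, characterised it together with the residue, and obtained the residue as the pole of the canonical trace along holomorphic families (see also \cite{P}). Lee and Ponge \cite{LP1} have since developed $\zeta$--functions for general elliptic operators. Much less is known about the eigenvalues themselves. The first term of (\ref{eq:intro}) was obtained by Fathizadeh and Khalkhali \cite{FK} for conformally perturbed Laplacians, and by Lee and Ponge \cite{LP2} in general. Both proofs use Tauberian theorems that give no remainder estimate.

The classical route to the second term is not available here. The principal symbol takes its values in a noncommutative algebra, and its spectrum may be an interval or a Cantor set. It has no eigenvalue branches and generates no Hamiltonian flow, so the hypothesis of \cite{DG} cannot even be stated.

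The aim of this article is to prove (\ref{eq:intro}) nonetheless for almost every operator, with a quantitative remainder. We add to the principal symbol of an arbitrary operator a Gaussian symbol whose modes of frequency $K$ have size $\exp(-s(\log K)^\kappa)$, where $\kappa\geq1$. Our main result (Theorem \ref{mainthm}) states that almost surely, if the new principal symbol is positive, (\ref{eq:intro}) holds with the remainder
\[
 O\Big(\la^{n-1}\exp\big(-\delta(\log\la)^{1/\kappa^2}\big)\Big).
\]
For $\kappa=1$ the symbols have finitely many derivatives and this is a power saving. For $\kappa>1$ the operators are classical pseudodifferential operators. No arithmetic condition is imposed on the deformation matrix, and matrix coefficients are allowed. When $n\geq3$ we obtain the same kind of remainder without changing the principal symbol at all, by adding a random term of non--integer lower order (Theorem \ref{thm:lower}). This applies to the Laplace--Beltrami operator \cite{HP} of every Riemannian metric.

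Some restriction such as ``almost every'' is necessary (Example \ref{ex:facet}). Our perturbations are pseudodifferential, and we do not prove (\ref{eq:intro}) for almost every Riemannian metric (Remark \ref{rk:metrics}).

The sections are arranged as follows. Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:symbols} we use the global toroidal calculus to replace $P$, at each value of $\la$, by a finite matrix indexed by lattice points. Section \ref{sec:short} is deterministic. It extracts the two terms of (\ref{eq:intro}) from short times and reduces the remainder to a single oscillating spectral sum. In Section \ref{sec:concentration} we show that this sum is small after a random perturbation by Fourier multipliers. The main results are proved in Section \ref{sec:main}, and Section \ref{sec:TR} applies them to the canonical trace.

The idea that replaces the flow is the following. We cut the dual space into cells of diameter $\e\la$ and add an independent random constant on each cell. The oscillating sum is the divergence, with respect to these constants, of another sum of the same kind. A commutator identity shows that changing one constant, even by a large amount, changes either sum very little (Proposition \ref{prop:locality}). The two facts together force the sum to be small with overwhelming probability (Proposition \ref{prop:concentration}). It then remains to realise these multipliers, near the energy $\la^m$, by homogeneous symbols (Lemma \ref{lem:realise}). In dimension two the commutator bound is borderline, and we need one more ingredient: the spectral measure of a Gaussian principal symbol is almost surely spread out (Lemma \ref{lem:spread}).

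Several of the tools are borrowed. The positivity argument for short times is a lattice form of Ivrii's microhyperbolicity \cite{I}, and the propagation bound is of Combes--Thomas type \cite{CoT}. The concentration argument follows Chatterjee's use of Stein's method \cite{Ch}. Lemma \ref{lem:spread} combines Wegner's averaging \cite{W} with the rank argument used for random matrices in \cite{GL}.

\section{Preliminaries on the noncommutative torus}\label{sec:prelim}

Fix integers $n\geq2$ and $d\geq1$, a real number $m\geq1$, and a real antisymmetric $n\times n$ matrix $\theta$. The $C^*$--algebra $A_\theta$ is generated by unitaries $U_k$, $k\in\Z^n$, with
\[
 U_kU_l=c(k,l)\,U_{k+l},\qquad c(k,l)=e^{-\pi i\langle k,\theta l\rangle}.
\]
An element $a$ of $\B:=M_d(A_\theta)$ has a Fourier series $\sum_la_lU_l$ with $a_l\in M_d(\C)$. We set $\tb(a):=\tr a_0$ and $\delta_ia:=\sum_ll_ia_lU_l$. The trace $\tb$ extends to the von Neumann algebra generated by $\B$. For Hermitian $a$ and $a'$, the min--max principle shows that $n_a(x):=\tb(\one_{(-\infty,x]}(a))$ satisfies
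\begin{equation}\label{eq:minmax}
 n_a(x)\leq n_{a'}(x+\|a-a'\|),\qquad |n_a(x)-n_{a'}(x)|\leq\tb\big(\one_{\R\setminus\{0\}}(a-a')\big).
\end{equation}

The basis $(U_k)$ identifies $L^2(A_\theta)\otimes\C^d$ with $\ell^2(\Z^n,\C^d)$. An operator $Q$ on this space is a matrix of $d\times d$ blocks $Q_{k,k'}$. Left multiplication $L_a$ has blocks $(L_a)_{k+l,k}=c(l,k)a_l$, so that $\tr(L_a)_{0,0}=\tb(a)$. We repeatedly use Schur's bound $\|Q\|\leq\sum_l\sup_k|Q_{k+l,k}|$. The \emph{compression} of $Q$ to a set of indices is the corresponding submatrix. We write $\jb x=(1+|x|^2)^{1/2}$.

\begin{lem}\label{lem:band}
Let $Q$ be a Hermitian matrix indexed by a subset of $\Z^n$, with $|Q_{k+l,k}|\leq M\jb l^{-j}$ for some $j\geq n+3$. Let $\rho\geq4$. The constants below depend only on $n,j,M$.

(i) If real functions $\chi_\alpha$ satisfy $\sum_\alpha\chi_\alpha^2=1$ and $\sum_\alpha(\chi_\alpha(k+l)-\chi_\alpha(k))^2\leq|l|^2\rho^{-2}$, then $\|Q-\sum_\alpha\chi_\alpha Q\chi_\alpha\|\leq C\rho^{-2}$. In particular, if the compression of $Q$ to every ball of radius $\rho$ is $\geq\mu$, then $Q\geq\mu-C\rho^{-2}$.

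(ii) Let $Q'$ be the compression of $Q$ to the ball of centre $k$ and radius $\rho$, and let $u$ be a unit vector supported at $k$. For $|s|\leq c\rho$,
\[
 \|(e^{isQ}-e^{isQ'})u\|\leq C|s|\,\rho^{(n-j)/2}.
\]
\end{lem}

\begin{proof}
(i) The difference has blocks $\frac12\sum_\alpha(\chi_\alpha(k+l)-\chi_\alpha(k))^2Q_{k+l,k}$. Apply Schur's bound.

(ii) Deleting the blocks with $|l|>\sqrt\rho$ changes $Q$ and $Q'$ by $O(\rho^{(n-j)/2})$, so we may assume that these blocks vanish. Let $W$ be multiplication by $k'\mapsto\exp(|k'-k|/\sqrt\rho)$. Then $\|WQ'W^{-1}-Q'\|\leq C/\sqrt\rho$, whence $\|We^{isQ'}u\|\leq e^{\sqrt\rho/4}$ if $c$ is small. The part of $e^{isQ'}u$ at distance more than $\rho/2$ from $k$ therefore has norm at most $e^{-\sqrt\rho/4}$. The operator $Q-Q'$ annihilates the other part, and Duhamel's formula concludes the proof.
\end{proof}

\section{Elliptic toroidal operators and associated matrices}\label{sec:symbols}

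\subsection{Symbols of finite smoothness}

Throughout the paper $r$ is a fixed integer, sufficiently large in terms of $n$ and $m$. For a map $a:D\subset\R^n\to\B$ and $j\leq r$ we set
\[
 |a|_{j,D}:=\sup_{l\in\Z^n,\ \xi\in D}\jb l^j|a_l(\xi)|,\qquad \|a\|_{j,D}:=\max_{|\alpha|\leq j}|\partial^\alpha a|_{j,D}.
\]
For a homogeneous symbol, $\|a\|_j$ denotes this norm on $\{1\leq|\xi|\leq2\}$. For $h>0$ we quantise by
\[
 \Op_h(a)_{k+l,k}:=c(l,k)\,a_l\big(h(k+l/2)\big),\qquad\Op:=\Op_1 .
\]
Hermitian symbols give Hermitian matrices. A scalar symbol $\chi$ gives multiplication by $\chi(hk)$, which we also denote by $\chi$. We fix a real smooth function $\psi_0$ that vanishes near $0$ and equals $1$ for $|\xi|\geq1$.

\begin{defn}
The class $\Psi^m$ consists of the operators $P=\Op(\sigma)$ with $\sigma$ Hermitian and
\[
 \jb l^r\,\big|\partial^\alpha\big(\sigma-\psi_0(p+p')\big)_l(\xi)\big|\leq C\jb\xi^{m-2-|\alpha|},\qquad|\alpha|\leq r .
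\]
Here $p$ and $p'$ are Hermitian, homogeneous of degrees $m$ and $m-1$, and have finite norm $\|\cdot\|_r$. We call $p$ the \emph{principal symbol}. Let $\PM_M$ be the set of such $p$ with $\|p\|_r\leq M$ and $p(\xi)\geq M^{-1}|\xi|^m$. We call $P$ \emph{positive elliptic} if $p\in\PM_M$ for some $M$.
\end{defn}

\begin{rk}
The toroidal symbol of $\Op(\sigma)$ in the sense of \cite{LNP} is $k\mapsto\sum_l\sigma_l(k+l/2)U_l$. By Taylor's formula, the shifts $\sigma_l\mapsto\sigma_l(\cdot\pm l/2)$ preserve classical symbols and their principal parts. So $\Psi^m$ contains every symmetric classical toroidal operator of order $m$, and $\Op(\sigma)$ is classical when $\sigma$ is. The Laplace--Beltrami operator of a Riemannian metric \cite{HP}, conjugated by the square root of the density, is a positive elliptic element of $\Psi^2$.
\end{rk}

\subsection{Reduction to finite matrices}

Fix $M$. Unless otherwise stated, constants may depend on $n,m,d,M$ and on the given operator, and $h=1/\la$ is small. Choose $0<R_0<1$ and $R>5R_0+4$ such that every $p\in\PM_M$ satisfies
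\[
 \sum_l\sup_{|\xi|\leq5R_0}|p_l(\xi)|\leq\tfrac14,\qquad p(\xi)\geq2\quad\text{for }|\xi|\geq R-4 .
\]
Set
\[
 \Ball=\{|\xi|\leq R\},\qquad\Omega=\{R_0\leq|\xi|\leq R\},\qquad\Omega_1=\{2R_0\leq|\xi|\leq R-1\}.
\]
Fix a smooth function $0\leq\psi\leq1$ supported in $\{3R_0\leq|\xi|\leq R-2\}$ and equal to $1$ on $\{4R_0\leq|\xi|\leq R-3\}$. Write $1-\psi=\psi_-+\psi_+$, where $\psi_-$ is the inner part and $\psi_+$ the outer part. We denote by $[a]$ the compression of $\Op_h(a)$ to $\{k:hk\in\Ball\}$. Its size is $O(h^{-n})$.

\begin{defn}
Let $p\in\PM_M$. A matrix $H=[a]$, with $a$ Hermitian, is \emph{of type $p$} if
\[
 |a-(p-1)|_{r,\Ball}+\|a-(p-1)\|_{r,\Omega}\leq h^{1/3}.
\]
We always write $A:=H/h$.
\end{defn}

Let $P=\Op(\sigma)\in\Psi^m$ have principal symbol $p\in\PM_M$. Then $h^mP-1=\Op_h(a)$ with $a(\xi)=h^m\sigma(\xi/h)-1$. Its compression $H_P=[a]$ is of type $p$, the left hand side above being $O(h)$. On $\Omega$ we have $a=p-1+hp'+O(h^2)$.

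\begin{lem}\label{lem:elliptic}
Let $H$ be of type $p$.

(i) The compression of $H$ to $|hk|\leq5R_0$ is $\leq-\frac12$, and its compression to $|hk|\geq R-4$ is $\geq\frac12$.

(ii) $\|(1-\psi)u\|\leq C(\|Hu\|+h\|u\|)$ for all $u$.

(iii) If $a$ and $b$ are symbols on $\Ball$, with $b$ supported in $\Omega_1$, then
\[
 \|[a][b]-[ab]\|+\|[b][a]-[ba]\|\leq Ch\,\big(|a|_{n+3,\Ball}+\|a\|_{n+3,\Omega}\big)\|b\|_{n+3,\Omega}.
\]
\end{lem}

\begin{proof}
(i) The first bound is Schur's. Near a point $k$ with $|hk|\geq R-4$, the compression of $H$ to a ball of radius $h^{-1/2}$ differs by $O(h^{1/3})$ from a compression of $L_{p(hk)-1}\geq1$. Apply Lemma \ref{lem:band} (i).

(ii) We have $\|[H,\psi_\pm]\|\leq Ch$. By (i),
\[
 \tfrac12\|\psi_\pm u\|^2\leq|\langle H\psi_\pm u,\psi_\pm u\rangle|\leq(\|Hu\|+Ch\|u\|)\,\|\psi_\pm u\|.
\]

(iii) Both $[a][b]$ and $[ab]$ are sums over $l,l'$ of terms $a_lb_{l'}U_lU_{l'}$, with coefficients evaluated at points at most $h(|l|+|l'|)$ apart. If $h(|l|+|l'|)\leq R_0/2$, the nonzero terms involve only points of $\Omega$, and the mean value theorem gives the factor $h(|l|+|l'|)$. Otherwise this factor is bounded below. Summing over $l$ and $l'$ gives the bound, and $[b][a]$ is treated in the same way.
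\end{proof}

\begin{prop}\label{prop:reduction}
The quadratic form of a positive elliptic $P\in\Psi^m$ is closed and bounded below on the Sobolev space of order $m/2$, and the associated selfadjoint operator has discrete spectrum. The number $N_P(\la)$ of its eigenvalues less than $\la^m$ satisfies, with $A=H_P/h$,
\[
 \Tr\one_{(-\infty,0)}(A)\leq N_P(\la)\leq\Tr\one_{(-\infty,Ch)}(A).
\]
\end{prop}

\begin{proof}
Let $\varpi>0$ be a smooth function equal to $1$ on $\Ball$ and to $|\xi|^{m/2}$ for large $\xi$. Put $Q=\varpi^{-1}(h^mP-1)\varpi^{-1}$. Its blocks are $O(\jb l^{m-r})$. The symbol $(p-1)/\varpi^2$ is bounded below by a positive constant for $|\xi|\geq R-4$. As in Lemma \ref{lem:elliptic} (i), the compression of $Q$ to that region is therefore $\geq c>0$.

Take smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in $\Ball$ and $\chi_2$ in $\{|\xi|\geq R-1\}$. Lemma \ref{lem:band} (i) gives
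\[
 Q\geq\chi_1(H_P-Ch^2)\chi_1+(c-Ch^2)\chi_2^2 .
\]
Thus $Q$ is positive definite up to an operator of finite rank, which proves the first assertion. The number $N_P(\la)$ is the largest dimension of a subspace on which $Q$ is negative. The map $u\mapsto\chi_1u$ sends such a subspace injectively to one on which $H_P-Ch^2$ is negative. This is the upper bound. The lower bound holds because $H_P$ is a compression of $Q$.
\end{proof}

\section{Spectral sums via short time propagation}\label{sec:short}

Put $\ga=1/100$, $w=h^{4\ga}$ and $t_1=h/w$. A quantity is \emph{negligible} if it is $O(h^j)$, where $j$ can be made as large as we wish by increasing $r$. Only finitely many such quantities occur, each multiplied by a power of $h^{-1}$ that does not depend on $r$. So all of them can be discarded once $r$ is large.

For $H=[a]$, let $H_\rho(\xi)$ be the matrix indexed by $|j|\leq\rho$ with blocks
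\[
 H_\rho(\xi)_{j+l,j}=c(l,j)\,a_l\big(\xi+h(j+l/2)\big).
\]
Right multiplication by $U_k$ identifies $H_\rho(hk)$ with the compression of $H$ to the ball of centre $k$ and radius $\rho$. By Lemma \ref{lem:band} (ii), for $hk\in\Omega_1$, $h\rho\leq R_0$ and $|s|\leq c\rho$,
\begin{equation}\label{eq:local}
 \tr(e^{isH})_{k,k}=\tr\big(e^{isH_\rho(hk)}\big)_{0,0}+O\big(|s|\rho^{(n-r)/2}\big).
\end{equation}

\subsection{The wave trace at short times}

\begin{prop}\label{prop:short}
There is $t_0\in(0,1)$, independent of $h$ and of $p\in\PM_M$, with the following property. Let $H$ be of type $p$, and let $\chi$ be supported in $\Omega_1$ with $|\partial^\alpha\chi|\leq C_\alpha h^{-\ga|\alpha|}$. Then $\Tr(\chi e^{itA})$ is negligible for $h^{1-3\ga}\leq|t|\leq t_0$.
\end{prop}

\begin{proof}
We may assume that $t>0$. For $\xi_0\in\Omega_1$, Euler's identity gives $\xi_0\cdot\nabla p(\xi_0)=mp(\xi_0)\geq c$. Hence there is $v\in\Z^n$, of bounded length, such that $v\cdot\nabla p(\xi_0)$ is bounded below by a positive constant. Fix a small $c_*>0$ and put $\rho=c_*/h$. For $|\xi-\xi_0|\leq c_*$, the matrix $v\cdot\nabla H_\rho(\xi)$ is within $O(c_*+h^{1/3})$ of a compression of $L_{v\cdot\nabla p(\xi_0)}$. Thus
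\[
 2c\leq v\cdot\nabla H_\rho(\xi)\leq C .
\]
Using a fixed partition of unity, we may assume that $\chi$ is supported in $\{|\xi-\xi_0|\leq c_*\}$.

Let $hk$ lie in the support of $\chi$, and put $S=h^{-1+2\ga}$ and $S'=h^{-1+\ga}$. Let $\Phi(z)$ be the Taylor polynomial of degree $r-1$ at $z=0$ of $h^{-1}H_\rho(hk+hzv)$. For real $|z|\leq2S'$ the Taylor remainder is $O(h^{\ga r-1})$. Write $D(k)=\tr(e^{itA})_{k,k}$ and $u(z)=\tr(e^{it\Phi(z)})_{0,0}$. If $t_0$ is small, (\ref{eq:local}) shows that $D(k+jv)-u(j)$ is negligible for integers $|j|\leq2S'$. Here we use that (\ref{eq:local}) remains valid within distance $o(1)$ of $\Omega_1$.

The coefficients of $\Phi$ are Hermitian, and that of $z^i$ is $O(h^{i-1})$. For $z=x+iy$ with $|z|\leq2S'$ we therefore have
\[
 \Imag\Phi(z)=y\,\big(v\cdot\nabla H_\rho(hk)+O(h^\ga)\big).
\]
Consequently $|u(z)|\leq d\,e^{-cty}$ for $y\geq0$. If $t_0$ is small, we also have $|u(z)|\leq d\,e^{\pi|y|}$ for $y\leq0$.

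Let $W(z)$ be the product of $e^{-z^2}$ with a polynomial, chosen so that $\int_\R W=1$ and the moments of $W$ of orders $1,\dots,r$ vanish. Integrate
\[
 \frac{W(z/S)\,u(z)}{e^{2\pi iz}-1}
\]
around the rectangle with horizontal sides $y=\pm S$ and vertical sides at the half--integers closest to $\pm S'$. On the top side $|u|\leq d\exp(-ch^{-\ga})$, since $tS\geq h^{-\ga}$. On the bottom side the integrand is $O(e^{-\pi S})$. On the vertical sides $u(z)/(e^{2\pi iz}-1)$ is bounded and $W(z/S)$ is exponentially small. By the residue theorem,
\[
 \sum_jW(j/S)\,D(k+jv)
\]
is negligible, the sum being over the integers inside the rectangle.

Multiply by $\chi(hk)/S$ and sum over $k$. It follows that $\sum_k\tilde\chi(k)D(k)$ is negligible, where $\tilde\chi(k)=S^{-1}\sum_jW(j/S)\chi(h(k-jv))$. The discrete moments of $W$ agree with the continuous ones up to $O(h^\infty)$. Taylor's formula thus gives $\tilde\chi(k)=\chi(hk)+O(h^{\ga r})$, and the result follows.
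\end{proof}

\subsection{Smoothed spectral sums}

We use the convention $\hat f(t)=\int f(x)e^{-itx}dx$. Fix a real even Schwartz function $\phi$ with $\hat\phi=1$ on $[-\frac12,\frac12]$ and $\hat\phi=0$ outside $[-1,1]$. Set $\phi_t(x)=t\phi(tx)$ and
\begin{equation}\label{eq:Theta}
 \Theta_t(x):=\one_{(-\infty,0)}*\phi_t(x)=\frac12-\frac1{2\pi}\int\frac{\sin sx}{s}\,\hat\phi(s/t)\,ds .
\end{equation}

From now on $\e$ is a small number with $\e\geq h^{\ga_1}$. The exponent $\ga_1>0$ depends only on $n$ and $r$, and it is so small that every fixed power of $\e^{-1}$ occurring below is at most $h^{-\ga}$. An \emph{$\e$--cutoff} is a function $0\leq\chi\leq1$, supported in $\Omega_1$ and in a ball of radius $4\e$, with $|\partial^\alpha\chi|\leq C_\alpha\e^{-|\alpha|}$. We measure the concentration of the spectrum of a principal symbol by
\[
 \vartheta_p(\e):=\sup_{|\xi|=1,\ x\in\R}\tb\big(\one_{[x,x+\e]}(p(\xi))\big).
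\]
For $p\in\PM_M$ we have $c\e\leq\vartheta_p(\e)\leq d$.

\begin{prop}\label{prop:cluster}
If $H$ is of type $p$ and $\chi$ is an $\e$--cutoff, then
\[
 \Tr\jb A^{-2}\leq Ch^{1-n},\qquad\Tr\big(\chi\jb A^{-2}\big)\leq C\e^{n-1}\vartheta_p(\e)\,h^{1-n}.
\]
\end{prop}

\begin{proof}
Let $\chi$ be either $\psi$ or an $\e$--cutoff. The function $f=\jb\cdot^{-2}*\phi_{t_0/2}^2$ is comparable to $\jb x^{-2}$, and $\hat f$ is bounded and supported in $[-t_0,t_0]$. By Proposition \ref{prop:short}, $\Tr(\chi f(A))$ differs negligibly from $\Tr(\chi F(H))$, where $F(x)=(f*\phi_{t_1})(x/h)$. We have
\[
 |F(x)|\leq C\frac hw\jb{x/w}^{-2},\qquad|\hat F|\leq Ch,\qquad\hat F(s)=0\ \text{ for }|s|>1/w .
\]
For $\rho=h^{-5\ga}$, the matrix $H_\rho(\xi)$ is within $O(h^{1/3})$ of the compression of $L_{p(\xi)-1}$. So (\ref{eq:local}) and Lemma \ref{lem:band} (ii) give
\[
 \tr F(H)_{k,k}=\tb\big(F(p(hk)-1)\big)+O(h^{4/3}w^{-2}).
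\]
We insert the bound on $F$ and replace the Riemann sum by an integral. The integrand has Lipschitz constant $O(w^{-2})$, so
\[
 \Tr\big(\chi\jb A^{-2}\big)\leq Ch^{1-n}\Big(\int\chi(\xi)\,\frac1w\,\tb\Big(\Big\langle\frac{p(\xi)-1}w\Big\rangle^{-2}\Big)d\xi+h^{1/4}\Big).
\]

Write $\xi=s\hat\xi$ with $|\hat\xi|=1$, and let $x$ be a spectral value of $p(\hat\xi)$. The integral of $w^{-1}\jb{(s^mx-1)/w}^{-2}$ over $R_0\leq s\leq R$ is $O(1)$. For $\chi=\psi$ this gives the bound $Ch^{1-n}$. For an $\e$--cutoff, $\hat\xi$ ranges over a set of measure $O(\e^{n-1})$ and $s$ over an interval of length $O(\e)$. The integral over that interval is $O(w/\e)$, unless $x$ lies in a fixed interval of length $O(\e)$. Since $w/\e\leq\e$ and $h^{1/4}\leq\e^n$, the second estimate follows.

Finally, Lemma \ref{lem:elliptic} (ii) applied to the eigenvectors of $A$ gives $\Tr((1-\psi)^2\jb A^{-2})\leq Ch^{2-n}$. Since $1\leq2\psi+2(1-\psi)^2$, the first estimate follows.
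\end{proof}

We now define the two coefficients. Let $P\in\Psi^m$ be positive elliptic and let $\xi\neq0$. Put $\tilde p=p'+\frac12\sum_i\delta_i\partial_ip$. Let $\mu_\xi$ be the finite complex measure on $\R^2$ given by
\[
 \mu_\xi(I\times I')=\sum_i\tb\big(\one_I(p)\,\partial_ip\,\one_{I'}(p)\,\delta_ip\big),
\]
all symbols being evaluated at $\xi$. With $f[x,x,y]$ the second divided difference, set
\[
 \mathsf b(f,\xi):=\tb\big(f'(p)\tilde p\big)+\iint f[x,x,y]\,d\mu_\xi(x,y).
\]
Homogeneity gives $\mathsf b(f,s\xi)=s^{-1}\mathsf b(f(s^m\cdot),\xi)$ for $s>0$. We define
\begin{equation}\label{eq:coeffs}
 c_0(P):=\frac1n\int_{\Sph}\tb\big(p^{-n/m}\big)\,dS,\qquad c_1(P):=\frac1{n-1}\int_{\Sph}\mathsf b\big(x^{-(n-1)/m},\xi\big)\,dS(\xi).
\end{equation}
They are identified with residues in Section \ref{sec:TR}.

\begin{prop}\label{prop:smooth}
For $A=H_P/h$,
\[
 \Tr\Theta_{t_0}(A)=c_0(P)h^{-n}+c_1(P)h^{1-n}+O(h^{3/2-n}).
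\]
\end{prop}

\begin{proof}
Let $hk$ lie in the support of $\psi_-$ (resp.\ $\psi_+$). By (\ref{eq:Theta}) and Lemma \ref{lem:band} (ii), we may compute $\Theta_{t_0}(A)_{k,k}$ from the compression to the ball of radius $c_*/h$ about $k$, with negligible error. By Lemma \ref{lem:elliptic} (i), its trace is then $d$ (resp.\ $0$) up to a negligible error.

By Proposition \ref{prop:short}, we may replace $t_0$ by $t_1$ in $\Tr(\psi\Theta_{t_0}(A))$. We have $\Theta_{t_1}(A)=F(H_P+1)$ with $F(x)=\Theta_1((x-1)/w)$. Take $\xi=hk$ in the support of $\psi$ and $\rho=h^{-5\ga}$. Up to $O(h^2\rho^2)$, the matrix $H_\rho(\xi)+1$ is the compression of
\[
 L_p+hD,\qquad D=L_{\tilde p}+\sum_iL_{\partial_ip}\,\delta_i .
\]
The compression of $D$ has norm $O(\rho)$. For $|s|\leq1/w$, Duhamel's formula gives
\[
 \tr\big(e^{is(H_P+1)}\big)_{k,k}=\tb(e^{isp})+ih\int_0^s\tb\big(e^{i(s-s')p}\,D(e^{is'p})\big)\,ds'+O(|s|h^2\rho^3).
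\]
Here we have used (\ref{eq:local}), and we have removed the compressions by Lemma \ref{lem:band} (ii) and the bound $\|D(e^{is'p})\|\leq C\jb{s'}$. Insert $\delta_ie^{is'p}=i\int_0^{s'}e^{iup}\,\delta_ip\;e^{i(s'-u)p}du$. The coefficient of $h$ becomes
\[
 is\,\tb(e^{isp}\tilde p)-\int_0^s(s-u)\sum_i\tb\big(e^{i(s-u)p}\,\partial_ip\;e^{iup}\,\delta_ip\big)\,du=\mathsf b(e^{is\cdot},\xi).
\]
Integrating in $s$ as in (\ref{eq:Theta}), we obtain
\[
 \tr F(H_P+1)_{k,k}=\tb\big(F(p(hk))\big)+h\,\mathsf b(F,hk)+O(h^2\rho^3/w).
\]

The derivatives of order $j\leq r$ of $\psi\,\tb(F(p))$ are $O(w^{-j})$. By Poisson's formula, its lattice sum may be replaced by an integral with negligible error, and the same holds for $\psi_-$. The function $\psi\,\mathsf b(F,\cdot)$ has Lipschitz constant $O(w^{-3})$, so the same replacement costs $O(h^{2-n}w^{-3})$ for the second term. On the support of $1-\psi$, the function $F$ is constant on the spectrum of $p(\xi)$ up to rapidly decreasing errors. Therefore
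\[
 \Tr\Theta_{t_0}(A)=h^{-n}\int_{\R^n}\tb\big(F(p)\big)\,d\xi+h^{1-n}\int_{\R^n}\mathsf b(F,\xi)\,d\xi+O(h^{3/2-n}).
\]

For $j=0,1$ and $x>0$ we have
\[
 \int_0^\infty F(s^mx)\,s^{n-1-j}ds=x^{-(n-j)/m}\int_0^\infty F(s^m)\,s^{n-1-j}ds .
\]
The last integral is $\frac1{n-j}+O(h^\infty)$, because all moments of $\Theta_1-\one_{(-\infty,0)}$ vanish. Polar coordinates and the homogeneity of $\mathsf b$ now give (\ref{eq:coeffs}).
\end{proof}

\subsection{Reduction to an oscillating sum}

For $T\geq1$, let $\G_T$ be the set of real Schwartz functions $g$ such that $\hat g$ is supported in $\{t_0/2\leq|t|\leq T\}$ and $|\hat g^{(j)}(t)|\leq C|t|^{-1}$ for $j\leq4$. Here $C$ is independent of $T$. Such a function has a primitive in $\G_T$, with a larger $C$, and it satisfies
\begin{equation}\label{eq:gbounds}
 |g(x)|+|g'(x)|\leq CT\jb x^{-4}.
\end{equation}

\begin{prop}\label{prop:tauber}
There are functions $g^\pm\in\G_T$, depending only on $T$ and $t_0$, such that for every $P\in\Psi^m$ with principal symbol in $\PM_M$, for $1\leq T\leq h^{-\ga}$ and for $A=H_P/h$,
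\[
 \big|N_P(\la)-c_0(P)\la^n-c_1(P)\la^{n-1}\big|\leq\max_\pm|\Tr g^\pm(A)|+C\la^{n-1}/T .
\]
\end{prop}

\begin{proof}
Put $e=|\Theta_1-\one_{(-\infty,0)}|+\one_{[0,1]}$. Let $f$ be a large multiple of the convolution of $\phi_{1/2}^2$ with $x\mapsto\sup_{|y|\leq1}e(x+y)$. Then $f$ is a Schwartz function, $f\geq e$, and $\hat f$ is supported in $[-1,1]$. Set $\Theta^\pm(x)=(\Theta_1\pm f)(Tx)$. By Proposition \ref{prop:reduction},
\[
 \Tr\Theta^-(A)\leq N_P(\la)\leq\Tr\Theta^+(A).
\]
The functions $g^\pm:=\Theta^\pm-\Theta^\pm*\phi_{t_0}$ belong to $\G_T$. Moreover $|\Theta^\pm*\phi_{t_0}-\Theta_{t_0}|\leq CT^{-1}\jb x^{-2}$. Propositions \ref{prop:cluster} and \ref{prop:smooth} conclude the proof.
\end{proof}

With $T=1$ we obtain H\"ormander's estimate $N_P(\la)=c_0(P)\la^n+O(\la^{n-1})$ for every positive elliptic operator. Nothing better holds without further hypotheses.

\begin{ex}\label{ex:facet}
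Let $p$ be a positive scalar symbol equal to $\xi_1^m$ on a cone around the positive first axis, and let $P=\Op(\psi_0p)$. For large integers $j$, the eigenvalue $j^m$ has multiplicity at least $cj^{n-1}$. So (\ref{eq:intro}) fails.
\end{ex}

\section{From locality to concentration}\label{sec:concentration}

Fix $p\in\PM_M$. Choose $\e$--cutoffs $\chi_1,\dots,\chi_J$, supported in balls of radius $\e$ that meet the support of $\psi$, with
\[
 \sum_j\chi_j=\psi,\qquad J\leq C\e^{-n}.
\]

\subsection{Locality of oscillating sums}

The point of the next estimate is that it does not depend on the size of $\eta$.

\begin{prop}\label{prop:locality}
Let $H$ and $H'$ be of type $p$, with $A'=A+\eta\chi_j$ for some $j$ and some $\eta\in\R$. For $g\in\G_T$,
\[
 |\Tr g(A)-\Tr g(A')|\leq CT\,\e^{n-2}\vartheta_p(\e)\,h^{1-n}.
\]
\end{prop}

\begin{proof}
Take concentric $\e$--cutoffs $\chi'$ and $\chi''$, where $\chi'=1$ on the support of $\chi_j$ and $\chi''=1$ within distance $\e$ of the support of $\chi'$. Put $I=1-\chi'$, and for a function $f$ write $\Delta(f)=f(A)I-If(A')$. Then
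\[
 \Tr g(A)-\Tr g(A')=\Tr(\chi'g(A))-\Tr(\chi'g(A'))+\Tr\Delta(g).
\]
The first two terms on the right are controlled by (\ref{eq:gbounds}) and Proposition \ref{prop:cluster}.

Since $I\chi_j=0$, the operator $B:=AI-IA'$ equals $[\chi',A]$. Hence $\|B\|\leq C/\e$. The difference $B-\chi''B\chi''$ is negligible, as it involves only blocks with $|l|\geq\e/h$. Let $\varphi(x)=(x+i)^{-1}$. By the Cauchy--Schwarz inequality for Hilbert--Schmidt norms and Proposition \ref{prop:cluster}, the operator $B_0:=\varphi(A)B\varphi(A')$ has trace norm
\[
 \|B_0\|_1\leq C\e^{-1}\cdot\e^{n-1}\vartheta_p(\e)\,h^{1-n}.
\]

We have the identities
\begin{gather*}
 \Delta(f_1f_2)=f_1(A)\Delta(f_2)+\Delta(f_1)f_2(A'),\qquad\Delta(\varphi)=-B_0,\\
 \Delta(e^{it\cdot})=i\int_0^te^{isA}Be^{i(t-s)A'}ds .
\end{gather*}
Write $g=\varphi\,\Gamma\,\varphi$, where $\Gamma=(x+i)^2g$. Then
\[
 \Delta(g)=-B_0\,(\Gamma\varphi)(A')-(\varphi\Gamma)(A)\,B_0+\frac i{2\pi}\int\hat\Gamma(t)\int_0^te^{isA}B_0\,e^{i(t-s)A'}ds\,dt .
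\]
Both $\sup|\Gamma|$ and $\int|t\hat\Gamma(t)|\,dt$ are $O(T)$. Hence $\|\Delta(g)\|_1\leq CT\|B_0\|_1$.
\end{proof}

\subsection{Concentration}

Put $L=\e^{-n}$.

\begin{prop}\label{prop:concentration}
Let $\eta_1,\dots,\eta_J$ be independent centred Gaussian variables of variance $L^2$, conditioned on $\max_j|\eta_j|\leq L/\e$. Suppose that $H_\eta=H_0+h\sum_j\eta_j\chi_j$ is of type $p$ for all $\eta$ in this cube. Suppose also that
\begin{equation}\label{eq:Tcond}
 1\leq T\leq\e^{-1/5},\qquad T^5\e^{n-2}\vartheta_p(\e)\leq1 .
\end{equation}
Then for $g\in\G_T$,
\[
 \Prob\big(|\Tr g(A_\eta)|>h^{1-n}/T\big)\leq Ce^{-cT}.
\]
\end{prop}

\begin{proof}
Let $G\in\G_T$ be the primitive of $g$. Set
\[
 Z=h^{n-1}\Tr g(A_\eta),\qquad Y=h^{n-1}\Tr G(A_\eta),\qquad Z_j=\frac{\partial Y}{\partial\eta_j}=h^{n-1}\Tr\big(\chi_jg(A_\eta)\big).
\]
By (\ref{eq:gbounds}), Proposition \ref{prop:cluster} and Lemma \ref{lem:elliptic} (ii),
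\begin{equation}\label{eq:divergence}
 Z=\sum_jZ_j+O(Th),\qquad\sum_j|Z_j|\leq CT .
\end{equation}
By Proposition \ref{prop:locality}, changing a single $\eta_j$ changes $Y$ and $Z$ by at most $y:=CT^{-4}$.

The conditioned variables are still independent. The density of $\eta_j$, extended by zero, has total variation at most $C/L$. Let $\E_j$ be the expectation in $\eta_j$ alone. Integration by parts gives $|\E_jZ_j|\leq Cy/L$.

Let $Z^{(j)}$ be the value of $Z$ with $\eta_j$ set to $0$. It does not depend on $\eta_j$, and $|Z-Z^{(j)}|\leq y$. For $0\leq s\leq1/y$,
\begin{align*}
 \E\big[Z_je^{sZ}\big]&=\E\big[e^{sZ^{(j)}}\E_jZ_j\big]+\E\big[Z_j\big(e^{sZ}-e^{sZ^{(j)}}\big)\big]\\
 &\leq\frac{Cy}L\,\E\big[e^{sZ}\big]+Csy\,\E\big[|Z_j|e^{sZ}\big].
\end{align*}
We sum over $j$, using (\ref{eq:divergence}) and $J\leq CL$. This gives
\[
 \frac d{ds}\log\E\big[e^{sZ}\big]\leq C\,(y+Th+syT)\leq C\,(T^{-4}+sT^{-3}).
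\]
Take $s=c'T^2$ with $c'$ small. By Markov's inequality,
\[
 \Prob(Z>1/T)\leq\exp\big(-c'T+Cc'T^{-2}+Cc'^2T\big)\leq Ce^{-cT}.
\]
The same argument applies to $-g$.
\end{proof}

\subsection{Realising multipliers by homogeneous symbols}

The Hermitian homogeneous symbols of degree $m$ carry the scalar product $\int_{\Sph}\tb(ab)\,dS$. We fix an orthonormal basis of the form
\[
 E_\alpha(\xi)=|\xi|^m\,Y_\alpha(\xi/|\xi|)\,V_\alpha .
\]
Here $Y_\alpha$ is a real spherical harmonic, and $V_\alpha\in\B$ is Hermitian with Fourier support in a set $\{\pm l_\alpha\}$. The \emph{frequency} of $E_\alpha$ is $K_\alpha:=1+\deg Y_\alpha+|l_\alpha|$. There are $O(K^{2n})$ indices with $K_\alpha\leq K$, and $\|E_\alpha\|_r\leq CK_\alpha^{2r+n}$.

Adding $\Op(\psi_0X)$ to $P$, with $X$ homogeneous of degree $m$, adds to $H_P$ the matrix
\[
 \widetilde X:=[\psi_0(\cdot/h)X].
\]

\begin{lem}\label{lem:realise}
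There are $C_1=C_1(n)$ and symbols $X_1,\dots,X_J$, depending continuously on $p$, with the following properties. Each $X_j$ is a real combination of the $E_\alpha$ with $K_\alpha\leq K:=\e^{-C_1}$, and $\|X_j\|_{L^2}\leq C$. If $H$ is of type $p$ and $u$ is a unit eigenvector of $A$ with eigenvalue $x$, then
\[
 \big|\langle(\widetilde X_j-\chi_j)u,u\rangle\big|\leq C\e^{2n+3}\jb x .
\]
\end{lem}

\begin{proof}
For $x>0$ put
\[
 F(\xi,x)=x\,\chi_j(x^{-1/m}\xi),\qquad F_1(\xi,x)=\frac{F(\xi,x)-F(\xi,1)}{x-1}.
\]
Define $X(\xi)=F(\xi,p(\xi))$ and $b(\xi)=F_1(\xi,p(\xi))$ by functional calculus. The symbol $X$ is Hermitian, homogeneous of degree $m$, and bounded on $\Sph$ uniformly in $\e$. Since $F(\xi,1)=\chi_j(\xi)$,
\begin{equation}\label{eq:onshell}
 X-\chi_j=b\,(p-1).
\end{equation}

Put $r_0=4n+4$. Duhamel's formula gives $\|\partial^\alpha\delta^{\alpha'}e^{isp}\|\leq C\jb s^{|\alpha|+|\alpha'|}$ for $|\alpha|,|\alpha'|\leq r_0$. Cutting off in $x$ and using Fourier inversion, we get
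\[
 \|X\|_{r_0}+\|b\|_{r_0,\Omega}\leq C\e^{-C_0}
\]
for some $C_0=C_0(n)$. Let $X_j$ be the orthogonal projection of $X$ onto the frequencies $\leq K$. The coefficients of $X$ are $O(\e^{-C_0}\jb{\deg Y_\alpha}^{-r_0}\jb{l_\alpha}^{-r_0})$. Summing them and using Schur's bound, we get $\|\widetilde X_j-\widetilde X\|\leq C\e^{-C_0}K^{-1}$.

By (\ref{eq:onshell}) and Lemma \ref{lem:elliptic} (iii),
\[
 (\widetilde X-\chi_j)\psi=[\psi b]H+O(h^{1/3}\e^{-C_0}).
\]
By Lemma \ref{lem:elliptic} (ii), $\|(1-\psi)u\|\leq Ch\jb x$. Since $\|Hu\|=h|x|$, we conclude that
\[
 \|(\widetilde X_j-\chi_j)u\|\leq C\e^{-C_0}\big(h\jb x+h^{1/3}+K^{-1}\big).
\]
It suffices to take $C_1=C_0+2n+3$.
\end{proof}

\begin{cor}\label{cor:concentration}
Suppose that $H_0=[a]$, with $a$ Hermitian and
\[
 |a-(p-1)|_{r,\Ball}+\|a-(p-1)\|_{r,\Omega}\leq Ch^{2/5}.
\]
Let $\eta$, $T$ and $g$ be as in Proposition \ref{prop:concentration}, and let $A=H_0/h+\sum_j\eta_j\widetilde X_j$. Then
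\[
 \Prob\big(|\Tr g(A)|>2h^{1-n}/T\big)\leq Ce^{-cT}.
\]
\end{cor}

\begin{proof}
We have $\sum_j|\eta_j|\leq C\e^{-2n-1}$, $\|X_j\|_r\leq CK^{2r+3n}$ and $\|\chi_j\|_{r,\Omega}\leq C\e^{-r}$. So along the segment $A_s=(1-s)A_\eta+sA$, $0\leq s\leq1$, all the matrices $hA_s$ are of type $p$. Computing the trace in an eigenbasis of $A_s$, we get
\[
 \Big|\frac d{ds}\Tr g(A_s)\Big|=\Big|\sum_j\eta_j\Tr\big((\widetilde X_j-\chi_j)g'(A_s)\big)\Big|\leq CT\e^2h^{1-n}
\]
by Lemma \ref{lem:realise}, (\ref{eq:gbounds}) and Proposition \ref{prop:cluster}. For small $\e$ this is at most $h^{1-n}/T$. Now apply Proposition \ref{prop:concentration}.
\end{proof}

\section{Almost sure asymptotics on the noncommutative torus}\label{sec:main}

\subsection{Gaussian symbols}

Fix $\varsigma_0>0$, $s>0$ and $\kappa\geq1$. If $\kappa=1$ we require $s>2r+3n$. Let $\omega_\alpha$ be independent standard Gaussian variables, and define the \emph{Gaussian symbol}
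\begin{equation}\label{eq:gauss}
 q:=\sum_\alpha\varsigma(K_\alpha)\,\omega_\alpha E_\alpha,\qquad\varsigma(K):=\varsigma_0\exp\big(-s(\log K)^\kappa\big).
\end{equation}
Since $\sum_\alpha\varsigma(K_\alpha)\|E_\alpha\|_r<\infty$, the variable $\|q\|_r$ has finite moments of all orders. Every $\|\cdot\|_r$--ball centred at a smooth Hermitian symbol has positive probability. If $\kappa>1$, then $q$ is almost surely smooth.

\begin{lem}\label{lem:split}
Let $X_1,\dots,X_J$ be real combinations of the $E_\alpha$ with $K_\alpha\leq K$, and suppose that $\sum_j\|X_j\|_{L^2}^2\leq\varsigma(K)^2$. On a suitable probability space we can write $q=q'+\sum_j\nu_jX_j$, where the $\nu_j$ are standard Gaussian variables, independent of each other and of $q'$.
\end{lem}

\begin{proof}
The matrix $B_{\alpha j}=\langle X_j,E_\alpha\rangle/\varsigma(K_\alpha)$ has norm at most $1$. If $\nu$ and $\omega'$ are independent standard Gaussian vectors, then so is $\omega=B\nu+(1-BB^t)^{1/2}\omega'$.
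\end{proof}

In dimension two, Proposition \ref{prop:concentration} is useful only if $\vartheta_p(\e)$ is small. The next lemma provides this.

\begin{lem}\label{lem:spread}
There is $\delta_0=\delta_0(s,\kappa)>0$ with the following property. Let $p$ be Hermitian and homogeneous of degree $m$, with $\|p\|_r<\infty$. Almost surely there is a constant $C$ such that
\[
 \vartheta_{p+q}(\e)\leq C\exp\big(-\delta_0(\log1/\e)^{1/\kappa}\big)\qquad\text{for all }0<\e<1 .
\]
\end{lem}

\begin{proof}
Let $K$ be a large integer. Take a partition of unity $f_1,\dots,f_K$ on the circle, where $f_i$ is supported in an arc of normalised length $2/K$ and $|f_i''|\leq CK^2$. Put $V_i=f_i(U_{e_1})\otimes1_d$. Then $\sum_iV_i=1$, and the support projection of $V_i$ has trace at most $2d/K$. Let $V_i'$ be the Fourier truncation of $V_i$ at degree $K^5$. Then $\sum_i\|V_i-V_i'\|\leq K^{-2}$ for large $K$.

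Set $\tau=\varsigma(K^6)/K$ and $\e_K=\tau/K$. By Lemma \ref{lem:split}, on $\Sph$ we have $q=q'+\sum_i\eta_iV_i'$, where the $\eta_i$ are independent Gaussian variables of variance $\tau^2$, independent of $q'$. Put
\[
 a(\xi)=p(\xi)+q'(\xi)+\sum_i\eta_iV_i .
\]
Outside an event of probability $2Ke^{-K^2/2}$ we have $\max_i|\eta_i|\leq K\tau$, and then $\|a-(p+q)\|\leq\e_K$ on $\Sph$.

Condition on $q'$, and fix $\xi$ and $x$. By (\ref{eq:minmax}), changing one $\eta_i$ changes $n_{a(\xi)}(x)$ by at most $2d/K$. McDiarmid's bounded differences inequality \cite{McD} therefore gives
\[
 \Prob\big(|n_{a(\xi)}(x)-\E\,n_{a(\xi)}(x)|>K^{-1/4}\big)\leq2e^{-c\sqrt K}.
\]
Shifting every $\eta_i$ by $8\e_K$ shifts $a(\xi)$ by $8\e_K$. It changes the law of $\eta$ by at most $C\sqrt K\,\e_K/\tau=CK^{-1/2}$ in total variation. Hence
\[
 \E\,n_{a(\xi)}(x+8\e_K)-\E\,n_{a(\xi)}(x)\leq CK^{-1/2}.
\]

We take a union bound over $x\in\e_K\Z\cap[-K,K]$ and over an $(\e_K/K)$--net of $\Sph$. The number of points is $\exp(O((\log K)^\kappa))$, so the probabilities of failure are summable in $K$. The symbol $p+q$ is almost surely bounded and Lipschitz on $\Sph$. By the Borel--Cantelli lemma and (\ref{eq:minmax}), almost surely $\vartheta_{p+q}(\e_K)\leq CK^{-1/4}$ for all large $K$. Since $\log(1/\e_K)\leq C(s,\kappa)(\log K)^\kappa$ for large $K$, the lemma follows.
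\end{proof}

\subsection{Main results}

\begin{thm}\label{mainthm}
Let $n\geq2$, $m\geq1$, and let $\theta$ and $d$ be arbitrary. Let $P\in\Psi^m$ have principal symbol $p$. Let $q$ be the Gaussian symbol (\ref{eq:gauss}), and put $P_q=P+\Op(\psi_0q)$. There is $\delta>0$, depending only on $n,m,s,\kappa$, such that almost surely on the event that $P_q$ is positive elliptic,
\begin{equation}\label{eq:main}
 N_{P_q}(\la)=c_0(P_q)\,\la^n+c_1(P_q)\,\la^{n-1}+O\Big(\la^{n-1}\exp\big(-\delta(\log\la)^{1/\kappa^2}\big)\Big).
\end{equation}
In particular, for $\kappa=1$ the remainder is $O(\la^{n-1-\delta})$. For $\kappa>1$ and $P$ classical, $P_q$ is classical and the remainder is $O(\la^{n-1}(\log\la)^{-j})$ for every $j$.
\end{thm}

\begin{proof}
Let $\mathcal E_M$ be the event that $p+q\in\PM_{M/2}$ and that the bound of Lemma \ref{lem:spread} holds with $C=M$. Up to a null set, the events $\mathcal E_M$, for integers $M$, exhaust the event that $P_q$ is positive elliptic. Fix $M$, and set
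\[
 \e=\exp\big(-\delta_1(\log\la)^{1/\kappa}\big),\qquad T=\exp\big(\delta(\log\la)^{1/\kappa^2}\big),\qquad K=\e^{-C_1}.
\]
We first choose $\delta_1$ so small that, for large $\la$, we have $\e\geq h^{\ga_1}$ and $\varsigma(K)\geq h^{1/4}$. We then choose $\delta$ so small that, for large $\la$, we have $T\leq\e^{-1/5}$ and $3T^5\vartheta_{p+q}(\e)\leq1$ on $\mathcal E_M$. Neither choice depends on $M$. Both $T$ and $\e^{-1}$ grow faster than any power of $\log\la$.

We claim that for $g\in\G_T$ and $A=H_{P_q}/h$,
\begin{equation}\label{eq:claim}
 \Prob\big(\mathcal E_M\cap\{|\Tr g(A)|>2h^{1-n}/T\}\big)\leq Ch^{10}.
\end{equation}

The symbols of Lemma \ref{lem:realise} depend on the principal symbol, which is random. To deal with this, write
\[
 q=\sqrt{1-h}\,q_1+\sqrt h\,q_2,
\]
where $q_1$ and $q_2$ are independent copies of $q$, and put $p_1=p+\sqrt{1-h}\,q_1$. If $p_1\in\PM_M$, let $X_1,\dots,X_J$ be the symbols that Lemma \ref{lem:realise} associates with $p_1$. Otherwise let them be zero. For large $\la$,
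\[
 hL^2\sum_j\|X_j\|_{L^2}^2\leq Ch\,\e^{-3n}\leq\varsigma(K)^2 .
\]
We apply Lemma \ref{lem:split} to $q_2$ and the symbols $\sqrt h\,LX_j$, conditionally on $q_1$. This gives
\[
 \sqrt h\,q_2=q_3+h\sum_j\eta_jX_j ,
\]
where the $\eta_j$ are independent Gaussian variables of variance $L^2$, independent of $(q_1,q_3)$.

Outside an event of probability $O(h^{10})$, we have $\|q_2\|_r\leq h^{-1/10}$ and $\max_j|\eta_j|\leq L/\e$. If in addition $\mathcal E_M$ occurs, then $\|p+q-p_1\|_r\leq h^{2/5}$. Using (\ref{eq:minmax}), we deduce that
\begin{equation}\label{eq:good}
 p_1\in\PM_M,\qquad T^5\vartheta_{p_1}(\e)\leq1,\qquad\|q_3\|_r\leq2h^{2/5}.
\end{equation}
These three conditions involve only $q_1$ and $q_3$. Fix values of $q_1$ and $q_3$ that satisfy them, and condition on $\max_j|\eta_j|\leq L/\e$. Let $H_0$ be the matrix of $P+\Op(\psi_0(\sqrt{1-h}\,q_1+q_3))$. Then
\[
 A=H_0/h+\sum_j\eta_j\widetilde X_j .
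\]
By (\ref{eq:good}), the hypotheses of Corollary \ref{cor:concentration} hold with $p_1$ in place of $p$. The conditional probability of $|\Tr g(A)|>2h^{1-n}/T$ is therefore at most $Ce^{-cT}=O(h^{10})$. This proves (\ref{eq:claim}).

Apply (\ref{eq:claim}) to the functions $g^\pm$ of Proposition \ref{prop:tauber} at the points $\la_i=\sqrt i$, $i=1,2,\dots$ By the Borel--Cantelli lemma, (\ref{eq:main}) holds along this sequence almost surely on $\mathcal E_M$. Between $\la_i$ and $\la_{i+1}$ the two main terms vary by $O(\la_i^{n-2})$. Since $N_{P_q}$ is monotone, (\ref{eq:main}) holds for all $\la$.
\end{proof}

When $n\geq3$, the factor $\e^{n-2}$ in (\ref{eq:Tcond}) makes Lemma \ref{lem:spread} unnecessary. This allows us to keep the principal symbol fixed.

\begin{thm}\label{thm:lower}
Let $n\geq3$ and $\frac34\leq\beta<1$. Let $P\in\Psi^m$ be any positive elliptic operator, for instance a Laplace--Beltrami operator. Let $q$ be the Gaussian symbol (\ref{eq:gauss}), extended from $\Sph$ with degree $m-\beta$, and put $P_q=P+\Op(\psi_0q)$. There is $\delta>0$ such that almost surely
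\[
 N_{P_q}(\la)=c_0(P)\la^n+c_\beta\la^{n-\beta}+c_1(P)\la^{n-1}+O\Big(\la^{n-1}\exp\big(-\delta(\log\la)^{1/\kappa}\big)\Big),
\]
where $c_\beta=-\frac1m\int_{\Sph}\tb\big(q\,p^{-(n+m-\beta)/m}\big)\,dS$.
\end{thm}

\begin{proof}
We go through the changes, working on the event $\|q\|_r\leq M$.

The symbol of $H_{P_q}$ is that of $H_P$ plus $h^\beta\psi_0(\xi/h)q(\xi)$. So $H_{P_q}$ is of type $p$, and the proof of Proposition \ref{prop:reduction} is unchanged. In the proof of Proposition \ref{prop:smooth}, the operator $hD$ is replaced by $hD+h^\beta L_q$. The error for each diagonal entry becomes $O(h^{2\beta}\rho^3/w)=O(h^{5/4})$, and the trace acquires the term
\[
 h^{\beta-n}\int_{\R^n}\tb\big(F'(p)q\big)\,d\xi=c_\beta h^{\beta-n}+O(h^\infty).
\]
Hence Proposition \ref{prop:tauber} holds with the additional term $c_\beta\la^{n-\beta}$.

In Lemma \ref{lem:realise} we take $F(\xi,x)=x^{1-\beta/m}\chi_j(x^{-1/m}\xi)$. The symbols $X_j$ then have degree $m-\beta$. We still have $F(\xi,1)=\chi_j(\xi)$, so that lemma and Corollary \ref{cor:concentration} keep their proofs. The $X_j$ are now deterministic.

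Choose $\e$ as before, with $\delta_1$ so small that $Ch^{2-2\beta}\e^{-3n}\leq\varsigma(K)^2$ for large $\la$. Lemma \ref{lem:split} gives
\[
 q=q'+h^{1-\beta}\sum_j\eta_jX_j ,
\]
with $\eta_j$ independent Gaussian variables of variance $L^2$, independent of $q'$. If $\delta_1$ is small and $\max_j|\eta_j|\leq L/\e$, then $\|q'\|_r\leq M+1$. With $H_0$ the matrix of $P_{q'}$, we again have $A=H_0/h+\sum_j\eta_j\widetilde X_j$. Since $n\geq3$ and $\vartheta_p\leq d$, condition (\ref{eq:Tcond}) holds with $T=(d\e)^{-1/5}$. Corollary \ref{cor:concentration}, applied conditionally on $q'$, gives (\ref{eq:claim}). We conclude as before.
\end{proof}

\begin{rk}\label{rk:metrics}
The principal symbols of Laplace--Beltrami operators are quadratic in $\xi$, so they form a null set in Theorem \ref{mainthm}. The symbols of Lemma \ref{lem:realise} are far from quadratic. Our method therefore does not decide whether (\ref{eq:intro}) holds for almost every Riemannian metric on a simple noncommutative torus.
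\end{rk}

\subsection{The commutative case}

For $\theta=0$ we have $\B=C(\mathbb T^n,M_d(\C))$, and $\tb$ is the integral of the matrix trace. Theorem \ref{mainthm} then reads as follows.

\begin{cor}
Almost every positive elliptic $d\times d$ pseudodifferential system on $\mathbb T^n$, in the sense of Theorem \ref{mainthm}, satisfies (\ref{eq:main}). No hypothesis is needed on periodic trajectories, or on the multiplicities of the eigenvalues of the principal symbol.
\end{cor}

\begin{rk}
Using $\tb\circ\delta_i=0$ and $f'[x,y]=f[x,x,y]+f[x,y,y]$, we can write
\[
 \mathsf b(f,\xi)=\tb\big(f'(p)p'\big)+\frac12\iint\big(f[x,x,y]-f[x,y,y]\big)\,d\mu_\xi(x,y).
\]
For $\theta=0$ and $d=1$ the measure $\mu_\xi$ is carried by the diagonal, and we recover the coefficient of \cite{DG}:
\[
 c_1(P)=-\frac1m\int_{\Sph}\tb\big(p'\,p^{-(n+m-1)/m}\big)\,dS .
\]
In general the second term need not vanish, as is already known for systems with simple eigenvalues \cite{CDV}.
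\end{rk}

\section{The canonical trace as a sum over the spectrum}\label{sec:TR}

In this section $d=1$, and $P$ is a classical positive elliptic operator whose eigenvalues $\la_1\leq\la_2\leq\cdots$ are positive. Let $\TR_\theta$ and $\Res_\theta$ be the canonical trace and the noncommutative residue of \cite{LNP}. We use the following result \cite[Theorem B]{LP1}. The function $\TR_\theta(P^{-z})$ equals $\sum_j\la_j^{-z}$ for $\Real z>n/m$, and it is meromorphic on $\C$. It has at most simple poles, at the points $z=(n-j)/m$ with $j=0,1,\dots$, and the residue at such a point $z\neq0$ is $m^{-1}\Res_\theta(P^{-z})$.

\begin{cor}
Suppose that $P$ satisfies (\ref{eq:main}), as almost every such operator does. Then
\[
 c_0(P)=\frac1n\Res_\theta\big(P^{-n/m}\big),\qquad c_1(P)=\frac1{n-1}\Res_\theta\big(P^{-(n-1)/m}\big),
\]
so that (\ref{eq:intro}) holds. Moreover, if $\Real(mz)\geq n-1$ and $mz\notin\{n,n-1\}$, then
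\[
 \TR_\theta(P^{-z})=\lim_{\la\to\infty}\Big(\sum_{\la_j<\la^m}\la_j^{-z}-\frac{n\,c_0(P)\,\la^{n-mz}}{n-mz}-\frac{(n-1)\,c_1(P)\,\la^{n-1-mz}}{n-1-mz}\Big).
\]
\end{cor}

\begin{proof}
Let $\mathcal R(\la)$ be the remainder in (\ref{eq:main}), and choose $\la_0>0$ with $\la_0^m<\la_1$. The expression under the limit equals
\[
 \frac{n\,c_0(P)\,\la_0^{n-mz}}{mz-n}+\frac{(n-1)\,c_1(P)\,\la_0^{n-1-mz}}{mz-n+1}+\int_{[\la_0,\la)}t^{-mz}\,d\mathcal R(t).
\]
By (\ref{eq:main}), $\mathcal R(t)=o(t^{n-1})$ and $\int^\infty|\mathcal R(t)|\,t^{-n}dt<\infty$. Integration by parts shows that the last integral converges as $\la\to\infty$, uniformly on bounded subsets of $\{\Real(mz)\geq n-1\}$. Its limit is continuous on this half--plane and holomorphic in the interior. For $\Real(mz)>n$ the whole expression tends to $\sum_j\la_j^{-z}$. By analytic continuation and continuity, it tends to $\TR_\theta(P^{-z})$ on the whole half--plane away from the two poles. Comparing the residues at these poles gives the formulae for $c_0(P)$ and $c_1(P)$.
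\end{proof}

The canonical trace, defined in \cite{LNP} by a regularised sum over the lattice, is thus also the finite part of a sharply truncated sum over the spectrum. On the line $\Real(mz)=n-1$ this is false for some operators. In Example \ref{ex:facet}, the partial sums have jumps that do not tend to zero.

\section*{Notation Index}

\begin{tabular}{ll}
$\B$, $\tb$, $\delta_i$, $L_a$, $n_a$ & Section \ref{sec:prelim}\\
$\Op_h$, $\Psi^m$, $\PM_M$, $\psi_0$, $\psi$, $[a]$, $H_P$, $A$, $N_P$ & Section \ref{sec:symbols}\\
$\ga$, $w$, $t_0$, $\Theta_t$, $\e$, $\vartheta_p$, $\mathsf b$, $c_0$, $c_1$, $\G_T$ & Section \ref{sec:short}\\
$\chi_j$, $L$, $E_\alpha$, $K_\alpha$, $X_j$, $\widetilde X$ & Section \ref{sec:concentration}\\
$q$, $\varsigma$, $s$, $\kappa$, $P_q$ & Section \ref{sec:main}
\end{tabular}

\end{document}
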